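# Learning Linear Regression In-Context from an Arbitrary Task Pool

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear attention trained on regression prompts is the standard solvable model of in-context learning (ICL). Its exact learning curves have been derived non-rigorously, for pools of statistically equivalent tasks and for context lengths proportional to the dimension $D$. We prove a finite-dimensional theorem for an arbitrary pool with arbitrary task frequencies. It gives the law of the prediction, and it gives the error under any test distribution to precision $D^{-1/2+o(1)}$. For Gaussian pools, it proves the replica formulas and, when prompts outnumber parameters, extends them to arbitrarily long contexts. This shows that the error peak at the low-rank transition saturates and does not self-average. For other pools the known formulas can fail, because pretraining reweights the tasks. With long contexts, a task seen $\gamma D$ times is recalled only with weight $\min(1,\gamma)$.

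## 1 Introduction

A pretrained transformer can solve a new task from examples placed in its prompt (Brown et al., 2020). Linear regression has become the main test bed for this ability (Garg et al., 2022). For one layer of linear attention, Lu et al. (2025) obtained exact learning curves. Takanami et al. (2025) then treated low-rank tasks. They decomposed the prediction into a signal and two noise terms, identified an implicit regularization, and found a phase transition where the rank equals the number of tasks.

However, these results have not been proved. Pretraining is a regression with $D^2$ parameters. Its features are rank-one matrices, its labels are not linear in those features, and its conditioning can deteriorate as contexts grow. Existing derivations handle these points with the replica method or with heuristic random-matrix steps.

A second limitation is scope. The calculations use independent Gaussian tasks of equal frequency, whereas real corpora contain both common and rare tasks. They also fix the ratio of context length to dimension before taking $D\to\infty$.

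In this work, we address both limitations in the model of Takanami et al. Our main result is a theorem for an arbitrary task pool, in which each task receives its own self-consistent weight (Section 4). For Gaussian pools the weights coincide. This proves the replica formulas and yields a relative error bound that is uniform in the context length (Section 5). For other pools the weights can differ by orders of magnitude. We derive a threshold at $D$ occurrences per task, and we show that the description by one unweighted task covariance does not extend to all pools (Section 6).

## 2 Related Work

**Theory of ICL.** Zhang et al. (2024) analyze the population loss rigorously, and Wu et al. (2024) bound the number of pretraining tasks required. Exact curves with order $D^2$ prompts are due to Lu et al. (2025), who note that some of their steps are heuristic. They were extended to anisotropic Gaussian tasks by Letey et al. (2026a) and to low-rank tasks by Takanami et al. (2025). The first two of these works use one additional scalar feature, which we do not include.

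Later studies treat nonlinear targets (Letey et al., 2026b; Gu et al., 2026), training dynamics (Bai and Huang, 2026) and the interpolation peak (Kim et al., 2026). Gu et al. still use Gaussian equivalence as an ansatz when the number of prompts is comparable to the number of parameters. We know of no earlier proof of these learning curves.

**Regression with heterogeneous samples.** Fixed-point equations with one weight per class are familiar from sample covariance matrices of mixtures (Benaych-Georges and Couillet, 2016; Louart and Couillet, 2021). Wu et al. (2026) give the ridge risk for a fixed number of commuting covariances. Our setting has an unbounded number of non-commuting covariances and misspecified labels, and we need estimates along each individual prompt.

Our proof uses a block linearization (see Latourelle-Vigeant and Paquette, 2023) and the intrinsic freeness theorem of Bandeira et al. (2023). It also uses the second-order Stein identity (see Bellec and Zhang, 2021) and the projection argument of Diaconis and Freedman (1984).

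## 3 Model

### 3.1 Pretraining Phase

Fix a pool $w_1,\dots,w_{M_0}\in\mathbb R^D$ with frequencies $p_\mu>0$ that sum to one. Each of $M$ independent prompts draws a task $w$ from the pool. It then draws $L$ demonstrations and one query, with inputs $x\sim\mathcal N(0,I/D)$ and labels $y=w\cdot x+\sigma\xi$, where $\xi\sim\mathcal N(0,1)$.

We use the reduced linear attention of Takanami et al. It predicts
$$\hat y=x^\top Wh,\qquad h=\frac DL\sum_{l\le L}y_lx_l,$$
where $x$ is the query and $W\in\mathbb R^{D\times D}$. Let $x_a,y_a,h_a$ be the query, label and context summary of prompt $a$. The trained matrix is
$$W^*=\arg\min_W\sum_{a=1}^M(y_a-x_a^\top Wh_a)^2+D\lambda\|W\|_F^2,\qquad\lambda\ge0 .$$
If there are several minimizers, we take the one of least norm.

### 3.2 Evaluation Protocol

Write $\langle F\rangle=\operatorname{tr}F/D$. A test distribution is any law of a pair $(w,h)$ with finite second moments that, given the pool, is independent of the training prompts. Averaging over a fresh query gives the error
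$$\mathcal E(W)=\mathbb E_{\rm test}|w-Wh|^2/D .$$
We put $\Psi=\mathbb E_{\rm test}hh^\top$.

The standard protocols use $\tilde L=\tilde\alpha D$ noiseless demonstrations, with $\tilde\alpha$ bounded below. If the test task has second moment $\Sigma_*$, then $\Psi=(1+1/\tilde L)\Sigma_*+\langle\Sigma_*\rangle I/\tilde\alpha$. The three protocols of Takanami et al. are:

- **Task memorization (TM):** $\Sigma_*=S:=\sum_\mu p_\mu w_\mu w_\mu^\top$.
- **In-distribution generalization (IDG):** $\Sigma_*=P/\rho$, where $P$ projects onto the task subspace of dimension $r=\rho D$.
- **Out-of-distribution generalization (ODG):** $\Sigma_*=I$.

### 3.3 High-Dimensional Regime

Put $\alpha=L/D$, $\tau=M/D^2$ and $\kappa=M_0/D$.

**Assumption 1.** For a fixed constant $K$ and all $\mu$,
$$K^{-1}\le\tau\le K,\qquad|\tau-1|\ge K^{-1},\qquad\alpha\ge K^{-1},\qquad K^{-1}\le\sigma^2+|w_\mu|^2/D\le K .$$

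The number of tasks, their frequencies and the angles between them are unrestricted.

The symbol $\lesssim$ hides constants depending only on $K$. Following Erdős et al. (2013), we write $X\prec Y$ or $X=O_\prec(Y)$ if, for all $\nu,A>0$, we have $\mathbb P(|X|>D^\nu Y)\le D^{-A}$ once $D\ge D_0(\nu,A,K)$. These bounds are uniform in all other parameters. The norm $\|\cdot\|$ is the operator norm.

## 4 Decomposition of the Prediction for Any Pool

### 4.1 Self-Consistent Task Weights

Define
$$S_\mu=w_\mu w_\mu^\top,\qquad q_\mu=(\sigma^2+\langle S_\mu\rangle)/\alpha,\qquad C_\mu=S_\mu+q_\mu I .$$
Set $(\vartheta,\bar\lambda)=(1,\lambda)$, except in the interpolating case $\lambda=0$, $\tau<1$, where $(\vartheta,\bar\lambda)=(0,1)$. The task weights $\pi_\mu>0$ solve
$$\pi_\mu\big(\vartheta+\langle\Gamma C_\mu\rangle\big)=1,\qquad\Gamma=\Big(\bar\lambda I+\tau\sum_\mu p_\mu\pi_\mu C_\mu\Big)^{-1}.\tag{1}$$
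They determine the signal matrix $\bar W$:
$$T=\tau\sum_\mu p_\mu\pi_\mu S_\mu,\qquad z=\bar\lambda+\tau\sum_\mu p_\mu\pi_\mu q_\mu,\qquad\bar W=T(T+zI)^{-1}=I-z\Gamma .\tag{2}$$
The noise matrix $\Xi$ and the numbers $E_\mu$ solve the linear system
$$\Xi=\tau\Gamma\Big(\sum_\mu p_\mu\pi_\mu^2E_\mu C_\mu\Big)\Gamma,\qquad E_\mu=\sigma^2+\langle(I-\bar W)^2S_\mu\rangle+q_\mu\langle\bar W^2\rangle+\langle\Xi C_\mu\rangle .\tag{3}$$
Both (1) and (3) have unique solutions (Lemma A.1). Finally, define a stability margin and a fluctuation scale:
$$\delta_\mu=\pi_\mu\big(\vartheta+\bar\lambda\langle\Gamma^2C_\mu\rangle\big),\qquad s^2=(1+\sigma^2\alpha)z,\qquad V(h)=s^2\,h^\top\Gamma h/D .$$

### 4.2 Main Result

**Theorem 1 (Prediction and error for an arbitrary pool).** Let Assumption 1 hold. Suppose that $\alpha\le K$, or more generally that $\min_\mu\delta_\mu\gtrsim1$. Put $\Delta=W^*-\bar W$.

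(a) For all deterministic $h,v\in\mathbb R^D$,
$$\frac{|\Delta h|^2}D=\frac{h^\top\Xi h}D+O_\prec\big(D^{-1/2}V(h)\big),\qquad|v^\top\Delta h|\prec|v|\sqrt{V(h)} .$$

(b) For all $h\ne0$ and $t\in\mathbb R$, with $V=V(h)$ and $x\sim\mathcal N(0,I/D)$,
$$\mathbb E_x\Big|\mathbb E_{\rm train}\,e^{it\,x^\top\Delta h/\sqrt V}-e^{-t^2h^\top\Xi h/(2DV)}\Big|^2\prec(1+t^2)D^{-1/2}.$$

(c) For every test distribution,
$$\mathcal E(W^*)=\mathcal E(\bar W)+\langle\Xi\Psi\rangle+O_\prec\Big(D^{-1/2}\big[\mathcal E(\bar W)+\mathbb E_{\rm test}V(h)\big]\Big).$$

The proof is given in Appendices A–C. When $\alpha\le K$, the theorem covers every pool allowed by Assumption 1 and every $\lambda\ge0$, including minimum-norm interpolation.

**The signal.** The matrix $\bar W$ minimizes $\tau\sum_\mu p_\mu\pi_\mu|w_\mu-Ww_\mu|^2+z\|W\|_F^2$. Finite contexts therefore add the implicit ridge $z-\bar\lambda$, as Takanami et al. found. In addition, pretraining changes the frequency of task $\mu$ from $p_\mu$ to a multiple of $p_\mu\pi_\mu$.

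**The noise.** By (b), for a fixed context and all but a vanishing fraction of queries, the prediction is $x^\top\bar Wh$ plus an asymptotically Gaussian term of variance $h^\top\Xi h/D$. Splitting $C_\mu=S_\mu+q_\mu I$ in the formula for $\Xi$ divides this variance into a memorization part and a structure part.

## 5 Gaussian Pools at Every Context Length

### 5.1 Reduction to One Weight

Call a pool *Gaussian* if its tasks are i.i.d. $\mathcal N(0,\Sigma)$ and equally frequent, with $\|\Sigma\|\le K$, $\langle\Sigma\rangle\ge K^{-1}$ and $D/K\le M_0\le D^K$. The low-rank model is the case $\Sigma=P/\rho$.

Let $q=(\sigma^2+\langle S\rangle)/\alpha$. Solve (1)–(3) as if there were a single task with $S_1=S$, and call its weight $\pi$. With $q_*=q+\bar\lambda/(\tau\pi)$, the solution is
$$\bar W=S(S+q_*)^{-1},\qquad\Xi=\frac{\sigma^2+\langle(q_*^2S+qS^2)(S+q_*)^{-2}\rangle}{\tau-\langle(S+q)^2(S+q_*)^{-2}\rangle}\,(S+q)(S+q_*)^{-2}.\tag{4}$$

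**Corollary 2 (Gaussian pools).** Consider a Gaussian pool with $\sigma\le K$, and let $\tau$ and $\alpha$ satisfy Assumption 1. If $\tau>1$ or $\alpha\le K$, the conclusions of Theorem 1 hold with this one-weight solution. If $\tau>1$ and $\lambda=0$, then $q_*=q$ and, for every test distribution,
$$\mathcal E(W^*)=\big(1+O_\prec(D^{-1/2})\big)\left[\mathcal E(\bar W)+\frac{\sigma^2+q\langle\bar W\rangle}{\tau-1}\big\langle(S+q)^{-1}\Psi\big\rangle\right].\tag{5}$$

The proof is given in Appendix D. At fixed $\alpha$, formula (4) is the one predicted by the earlier non-rigorous work. The error in (5) is relative and holds for arbitrarily large $L$. It therefore remains informative when $\mathcal E(W^*)$ vanishes or diverges with $D$.

### 5.2 The Phase Transition at Finite Size

**Corollary 3 (Low-rank transition).** Take the low-rank pool with $\lambda=0$ and fixed $\rho,\kappa$ and $\tau>1$. Put $m=\min(\rho,\kappa)$.

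(a) Let $\sigma=0$ and fix $\tilde\alpha$. If $D$ and $\alpha$ tend to infinity at any relative rate, then in probability
$$\mathcal E(W^*)\to\frac m{\tilde\alpha}\Big(1+\frac{1-m}{\tau-1}\Big)+c\,\Big(1+\frac m{\tau-1}\Big),$$
where $c=0$ for TM, $c=1-m/\rho$ for IDG and $c=1-m$ for ODG.

(b) Fix $\sigma>0$, and let $M_0=r$ and $\tilde L=L$. For fixed $\alpha$, the IDG error converges in probability to
$$\frac{\sigma^2}{\tau-1}\sqrt{\frac{\rho\alpha}{1+\sigma^2}}+O(1),$$
where $O(1)$ is uniform in $\alpha$. If instead $L/D^3\to\infty$, then
$$\mathcal E_{\rm IDG}(W^*)=(1+o_{\mathbb P}(1))\,\frac{\sigma^2\rho}{\tau-1}\,\|Z^{-1}\|_F^2,$$
where $Z$ is the $r\times r$ standard Gaussian matrix of latent task vectors. In this case $\mathcal E_{\rm IDG}/D$ is tight and does not converge to a constant.

The proof is given in Appendix D. Part (a) proves the three error formulas of Takanami et al. and removes the restriction on the order of limits. Part (b) lies beyond a fixed-$\alpha$ theory. The $\sqrt\alpha$ growth of the critical peak does not continue past $L\asymp D^3$, and the saturated height depends on the particular pool.

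## 6 Rare Tasks Are Only Partly Learned

### 6.1 A Threshold for Each Task

Let $\gamma_\mu=Mp_\mu/D$, so that task $\mu$ appears in about $\gamma_\mu D$ prompts. A unit vector $o$ is a *private direction* of task $\mu$ if it is orthogonal to all other tasks and $(o\cdot w_\mu)^2\ge D/K$. Let $\mathcal E_\mu$ be the error on test prompts generated by $w_\mu$.

In the next theorem, $\alpha$ is fixed as $D\to\infty$. The constants in $O(\cdot)$ and $\gtrsim$ do not depend on $\alpha$, while those in $O_\prec(\cdot)$ may.

**Theorem 4 (Rare tasks).** Let Assumption 1 hold with $\lambda=0$ and $\tau>1$. Suppose that task $\mu$ has a private direction $o$.

(a) The recalled fraction of the task satisfies
$$\frac{o^\top W^*w_\mu}{o\cdot w_\mu}=\min(1,\gamma_\mu)+O(\alpha^{-1/2})+O_\prec(D^{-1/2}).$$

(b) With probability tending to one, $\mathcal E_\mu(W^*)+o(1)\gtrsim\sigma^2\alpha\,(1-\gamma_\mu)_+^2$.

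(c) Suppose that the pool is orthogonal, with $|w_\nu|^2=D$ and $|\gamma_\nu-1|\ge K^{-1}$ for all $\nu$. Let $\tilde L=L$ and let $\alpha$ be large. Then, with probability tending to one,
$$\mathcal E_\mu(W^*)=\frac{\sigma^2\alpha\,(1-\gamma_\mu)_+}{(\tau-1)(1+\sigma^2)}+O(1).$$

The proof is given in Appendix E. Parts (a) and (b) place no further condition on the other tasks.

### 6.2 Implications

**One unweighted covariance does not describe every pool.** Takanami et al. state their decomposition for any fixed pool, with a mean of the form $c_1S(S+c_2I)^{-1}$. Their calculation assumes self-averaging across tasks, which Corollary 2 justifies for Gaussian pools.

The general statement is false. Take $3D/4$ orthogonal tasks of squared norm $D$, in three equal groups with $\gamma_\mu=\frac12,2,3$, so that $\tau=11/8$. This is uniform sampling from a pool with multiplicities $1,4,6$. By Theorem 4, the recalled fractions approach $\frac12,1,1$ for large $\alpha$. For a matrix of the stated form, the reciprocal of the recalled fraction is affine in $1/\gamma_\mu$. The points $(2,2)$, $(\frac12,1)$ and $(\frac13,1)$ are not collinear, so no choice of $c_1,c_2$ fits.

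**Long contexts harm rare tasks.** For $\tilde L=L$, formula (5) gives a TM error that is bounded in $\alpha$ for every $S$. In the example above, with $\sigma>0$, the true TM error grows linearly in $\alpha$. Having more prompts than parameters is thus not sufficient. Each task with a private direction also needs $D$ prompts of its own.

## 7 Conclusion

We proved the law of the prediction and the test error of pretrained linear attention for arbitrary task pools. The theorem confirms the replica formulas for Gaussian pools and extends them to arbitrarily long contexts when $\tau>1$. It also reveals a reweighting of tasks that those formulas omit.

The results concern Gaussian inputs and the reduced parametrization, and they exclude $\tau=1$. The error formulas hold with high probability, not in expectation. We characterize the predictions of $W^*$ and do not claim an identity in law for the whole matrix. For general pools with unbounded $\alpha$, the margin remains a hypothesis.

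# Supplementary Materials

## A Preliminary Lemmas

### A.1 Cited Inequalities

**Gaussian Poincaré inequality** (Pisier, 1986). For a locally Lipschitz function $F$ of a standard Gaussian vector and $p\ge2$, we have $\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\||\nabla F|\|_{L^p}$.

**Matrix Bernstein inequality** (Tropp, 2015). Let $Z_a$ be polynomially many independent $D\times D$ matrices such that $\|Z_a\|/R$ has bounded moments of every order. After truncation at $D^\nu R$, the inequality gives
$$\Big\|\sum(Z_a-\mathbb EZ_a)\Big\|\prec R+\Big\|\sum\mathbb EZ_aZ_a^\top\Big\|^{1/2}+\Big\|\sum\mathbb EZ_a^\top Z_a\Big\|^{1/2}.$$

**Intrinsic freeness** (Bandeira et al., 2023, Section 2.1 of the arXiv version). Let $X=A_0+\sum g_jA_j$, with self-adjoint $n\times n$ coefficients and independent standard Gaussians $g_j$. Let $X_{\rm free}=A_0\otimes1+\sum A_j\otimes\mathsf s_j$, where the $\mathsf s_j$ are free semicircular. Put $\sigma_X^2=\|\sum_{j\ge1}A_j^2\|$ and $v_X^2=\|\operatorname{Cov}X\|$. With probability at least $1-e^{-t^2}$, the spectrum of $X$ lies within distance
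$$C\big(\sqrt{v_X\sigma_X}\,(\log n)^{3/4}+v_Xt\big)$$
of the spectrum of $X_{\rm free}$.

### A.2 The Self-Consistent Equations

We often use $q_\mu\asymp1/\alpha$, $0\preceq\bar W\preceq I$ and $z\Gamma\preceq I$.

**Lemma A.1.** Let $S_\mu\succeq0$ be any matrices with $K^{-1}\le\sigma^2+\langle S_\mu\rangle\le K$, and let $\tau,\alpha$ satisfy Assumption 1. Then (1) and (3) have unique solutions, and
$$E_\mu\ge\sigma^2,\qquad\pi_\mu q_\mu\lesssim z,\qquad\pi_\mu E_\mu\lesssim s^2/\min_\nu\delta_\nu .$$
If $\alpha\le K$, then $\delta_\mu\gtrsim1$. If $\tau>1$, then $\tau\sum p_\mu\pi_\mu\ge\tau-1$, with equality when $\lambda=0$.

*Proof.* With $\pi_\mu=e^{t_\mu}$, equation (1) describes the critical points of
$$F(t)=\langle\log\Gamma^{-1}\rangle+\tau\sum p_\mu(\vartheta e^{t_\mu}-t_\mu).$$
Let $t_*=\max t_\mu$. Since $C_\mu\succ0$, the function $F$ differs by a bounded function of $t$ from
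$$\log(\bar\lambda+e^{t_*})-\tau t_*+\vartheta\tau\sum p_\mu e^{t_\mu}+\tau\sum p_\mu(t_*-t_\mu).$$
This is coercive for each of our choices of $(\vartheta,\bar\lambda)$, so a solution exists.

Suppose that $\pi'$ is another solution and that $c=\max\pi'_\mu/\pi_\mu>1$. Then $\Gamma'\succeq\Gamma/c$, strictly if $\bar\lambda>0$. Since $\vartheta$ or $\bar\lambda$ is positive, (1) gives $\pi'_\mu<c\pi_\mu$ for all $\mu$, a contradiction. By symmetry the solution is unique.

The identity $\langle\Gamma\Gamma^{-1}\rangle=1$ reads
$$\bar\lambda\langle\Gamma\rangle+\tau\sum p_\mu(1-\vartheta\pi_\mu)=1 .$$

If $\tau>1$, this gives the claim about $\sum p_\mu\pi_\mu$. Hence $z\gtrsim1/\alpha\gtrsim\pi_\mu q_\mu$. If also $\alpha\le K$, then $\langle\Gamma C_\mu\rangle\lesssim1$ and $\delta_\mu\ge\pi_\mu\gtrsim1$.

If $\tau<1$, it gives $\bar\lambda\langle\Gamma\rangle\ge1-\tau$. Hence $\pi_\mu q_\mu\le1/\langle\Gamma\rangle\lesssim z$. If also $\alpha\le K$, then $\bar\lambda\langle\Gamma^2C_\mu\rangle\ge q_\mu\bar\lambda\langle\Gamma\rangle^2\gtrsim1/\bar\lambda$, while $\langle\Gamma C_\mu\rangle\lesssim1/\bar\lambda$. Again $\delta_\mu\gtrsim1$.

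Finally, put $\beta_\mu=\pi_\mu E_\mu$. Then (3) reads $\beta_\mu=s_\mu^2+\sum_\nu J_{\mu\nu}\beta_\nu$, where
$$s_\mu^2=\pi_\mu\big(\sigma^2+z^2\langle\Gamma^2S_\mu\rangle+q_\mu\langle\bar W^2\rangle\big),\qquad J_{\mu\nu}=\tau p_\nu\pi_\mu\pi_\nu\langle\Gamma C_\nu\Gamma C_\mu\rangle\ge0 .$$
The row sums of $J$ equal $1-\delta_\mu<1$. Moreover $s_\mu^2\lesssim s^2$, because $\pi_\mu\lesssim\alpha z$ and $\pi_\mu\langle\Gamma S_\mu\rangle\le1$. The Neumann series gives the remaining claims. ∎

### A.3 The Context Summary

**Lemma A.2.** Let $h$ be generated by a task $w$, with $q=(\sigma^2+|w|^2/D)/\alpha$ and $\alpha\ge K^{-1}$. Then $\mathbb Eh=w$ and $\mathbb Ehh^\top=(1+1/L)ww^\top+qI$. If $q\|F\|^2\le b^2$ and $|m|\le b\sqrt D$, then
$$|m+F(h-w)|^2-|m|^2-q\|F\|_F^2$$
has $L^p$ norm at most $C_pb^2\sqrt D$ for every $p$.

*Proof.* Condition on the $L$ labels, and let $\varsigma=\sum y_l^2/(L\alpha q)\sim\chi_L^2/L$. Gaussian conditioning gives
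$$h=\varsigma w+\sqrt{\varsigma q}\,\big(I-ww^\top/(Lq)\big)^{1/2}g,$$
where $g$ is standard Gaussian and independent of $\varsigma$. The two moments follow.

We have $|w|^2\le Lq$, $\|\varsigma-1\|_{L^p}\le C_pL^{-1/2}$ and $D\lesssim L$. Therefore $h=w+\sqrt q\,(g+g')$, where $|g'|$ has bounded moments of every order.

Now expand the square. The term linear in $g$ is of order $b|m|$. The quadratic term fluctuates by $q\|F^\top F\|_F\le b^2\sqrt D$. The terms containing $g'$ are of order $b\cdot b\sqrt D$. ∎

## B A Linear System with Gaussian Queries

Once we condition on the tasks and demonstrations, only the queries and their label noise remain random. This appendix analyzes that situation.

Let $M\le KD^2$. Let $k_a,u_a\in\mathbb R^D$, $d_a,\sigma_a\ge0$ and $D\times D$ matrices $\Lambda\succeq0$ and $B$ be deterministic. Let $x_a\sim\mathcal N(0,I/D)$ and $\xi_a\sim\mathcal N(0,1)$ be independent. Put
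$$\zeta_a=x_a\cdot u_a+\sigma_a\xi_a,\qquad s_a^2=\operatorname{Var}\zeta_a,\qquad\mathcal K(\beta)=\frac1D\sum_a\beta_ak_ak_a^\top .$$
We study the following system for $b\in\mathbb R^M$ and $N\in\mathbb R^{D\times D}$:
$$d_ab_a+x_a^\top Nk_a=\zeta_a,\qquad\sum_ab_ax_ak_a^\top-N\Lambda=B.\tag{6}$$

**Proposition B.1.** Fix $\delta>0$, and let $D^{-1/2}\le\varepsilon\le D^{-1/4}$ and $s>0$. Assume the following for all $a$.

- **(H1)** $\big|d_a+|k_a|^2-1\big|\le\varepsilon$, $\ \|\Lambda+\mathcal K(1)-I\|\le\varepsilon$, and $d_a+k_a^\top\Lambda k_a\ge\delta$.
- **(H2)** $s_a\le s$, $\ \|\sum u_au_a^\top\|\le D^2s^2$, and $\|B-D^{-1}\sum u_ak_a^\top\|\le\varepsilon s\sqrt D$.
- **(H3)** There are $\beta$ and a symmetric $X$ with $|\beta_a|\le s^2$, $\ |\beta_a-s_a^2-k_a^\top Xk_a|\le\varepsilon s^2$, and $\|X-\mathcal K(\beta)\|\le\varepsilon s^2$.

Then, for large $D$, (6) has a unique solution with probability at least $1-e^{-\sqrt D}$. For deterministic unit vectors $e,v$,
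$$|Ne|^2/D=e^\top Xe+O_\prec(\varepsilon s^2),\qquad|v^\top Ne|\prec\varepsilon s\sqrt D .$$

By scaling we take $s=1$. Let $Q=(\Lambda+\mathcal K(1))^{-1/2}=I+O(\varepsilon)$, and replace $(k_a,\Lambda,B,N)$ by $(Qk_a,Q\Lambda Q,BQ,NQ^{-1})$. This changes $\varepsilon$ and $\delta$ only by constant factors. So we may assume $\Lambda+\mathcal K(1)=I$.

We view $D\times D$ matrices as vectors in $\mathbb R^{D^2}$, with the Frobenius inner product. Let $\Phi$ have rows $x_ak_a^\top$, let $\mathsf D=\operatorname{diag}(d_a)$, and let $\Lambda$ act by right multiplication. Then (6) is
$$\mathcal L(b,N)=(\zeta,B),\qquad\mathcal L=\begin{pmatrix}\mathsf D&\Phi\\\Phi^\top&-\Lambda\end{pmatrix}.$$

### B.1 Spectral Gap

We claim that $\|\mathcal L^{-1}\|\le C(\delta)$ with probability at least $1-e^{-\sqrt D}$.

The Gaussian coefficients of $\mathcal L$ are the self-adjoint dilations of $A_{ai}=D^{-1/2}\mathbf e_a(\mathbf e_i\otimes k_a)^\top$. These are mutually orthogonal, so $v_{\mathcal L}^2\le4/D$. Also $\sigma_{\mathcal L}^2\le2$. By intrinsic freeness with $t=D^{1/4}$, it suffices to prove a gap for the free model.

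Realize the semicircular variables on Fock space as $\ell_j+\ell_j^*$, where $\ell_i^*\ell_j=\delta_{ij}$. In this subsection $\Phi$ denotes the free model, so $\Phi=\Phi_++\Phi_-$ with $\Phi_+=\sum A_j\otimes\ell_j$ and $\Phi_-=\sum A_j\otimes\ell_j^*$. For a positive definite $D\times D$ matrix $H$ acting on the right,
$$\Phi_+^*\Phi_+=I-\Lambda,\qquad\Phi_-H^{-1}\Phi_-^*=\operatorname{diag}(k_a^\top H^{-1}k_a).$$

First take $H=I+\Lambda$. Then $H^{-1}\preceq I-\Lambda/2$, so (H1) gives $k_a^\top H^{-1}k_a\le1-\delta/4$. Also $|(\Phi_+n,\sqrt2\Lambda^{1/2}n)|=|H^{1/2}n|$. The triangle inequality yields
$$|(\Phi n,\sqrt2\Lambda^{1/2}n)|\ge\big(1-\sqrt{1-\delta/4}\big)|n| .$$

Next take $H=I-\Lambda/2$. Then $H^{-1}\succeq I+\Lambda/2$, so $k_a^\top H^{-1}k_a+2d_a\ge1+\delta/4$. Also $\|H^{-1/2}\Phi_+^*\|\le1$. Hence
$$|(H^{-1/2}\Phi^*b,\sqrt2\,\mathsf D^{1/2}b)|\ge\big(\sqrt{1+\delta/4}-1\big)|b| .$$

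Let $\psi=(b,n)$ and $U=b^*\mathsf Db+n^*\Lambda n$. Pairing $\mathcal L\psi$ with $(b,-n)$ gives $U\le|\psi||\mathcal L\psi|$. Moreover $|\Phi n|^2+|\Phi^*b|^2\le2|\mathcal L\psi|^2+4U$. Combining these with the two displays,
$$\delta^2|\psi|^2\lesssim|\mathcal L\psi|^2+|\psi||\mathcal L\psi| .$$
Thus $|\mathcal L\psi|\gtrsim\delta^2|\psi|$, which proves the claim.

### B.2 Regularization and Fluctuations

Replace $\mathsf D$ by $\mathsf D+\eta I+t\operatorname{diag}(s_a^2)$ and $\Lambda$ by $\Lambda+\eta I$ inside $\mathcal L$, where $\eta=D^{-3}$ and $0\le t\le D^{-1/2}$. The pairing above shows that $\|\mathcal L^{-1}\|\le D^3$ always. On the gap event it is still bounded by a constant.

Since $|\zeta|+\|B\|_F\prec D$, the solution at $t=0$ changes by only $O_\prec(D^{-2})$. All variables below now have polynomially bounded moments, so bounds of the form $\prec$ pass to expectations.

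Write
$$\mathcal L^{-1}=\begin{pmatrix}R&Y^\top\\Y&-G\end{pmatrix},$$
where $R,G\succ0$ and all blocks have norm $O_\prec(1)$. Put $\theta_a=R_{aa}$, and view the column $Y_a$ as a $D\times D$ matrix. Let $J_e$ be the isometry $v\mapsto ve^\top$. Define the $D\times D$ matrix $\mathcal G$ by $e^\top\mathcal Ge'=D^{-1}\operatorname{tr}(J_e^\top GJ_{e'})$. Let $\bar\theta_a=\mathbb E\theta_a$ and $\bar G=\mathbb E\mathcal G$.

For unit $e$ and any matrix $Z$, we will repeatedly use
$$\sum_a|Y_ae|^2=\|J_e^\top Y\|_F^2\prec D,\qquad\sum_a|Zk_a|^2\le D\|Z\|_F^2 .\tag{7}$$

Differentiating in $x_c$ along $v$, with $g=vk_c^\top$, gives
$$\partial R=-R\mathbf e_cg^\top Y-Y^\top g\mathbf e_c^\top R,\qquad\partial Y=-Y_cg^\top Y+Gg\mathbf e_c^\top R,\qquad\partial G=-Y_cg^\top G-GgY_c^\top .\tag{8}$$

The standard Gaussian variables are $\sqrt D\,x_c$. With respect to them, (8) bounds the squared gradient of $\sum\omega_a\theta_a$ by $8D^{-1}\|Y\operatorname{diag}(\omega)R\|_F^2$. It bounds that of $e^\top\mathcal Ge'$ by $2D^{-3}\|G(J_eJ_{e'}^\top+J_{e'}J_e^\top)Y\|_F^2$. The Poincaré inequality therefore gives, for deterministic $\omega\in\mathbb R^M$ and unit $e,e'$,
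$$\sum_a\omega_a(\theta_a-\bar\theta_a)\prec|\omega|D^{-1/2},\qquad e^\top(\mathcal G-\bar G)e'\prec D^{-1}.\tag{9}$$

### B.3 The Mean Resolvent

Gaussian integration by parts and (8) give
$$\mathbb E[x_a^\top Y_ae]=\mathbb E[\theta_a\,e^\top\mathcal Gk_a]-D^{-1}\mathbb E[(Y_ae)\cdot(Y_ak_a)].\tag{10}$$
The diagonal blocks of $\mathcal L\mathcal L^{-1}=I$ give
$$(d_a+\eta+ts_a^2)\theta_a+x_a^\top Y_ak_a=1,\qquad\frac1D\sum_a(x_a^\top Y_ae)(k_a\cdot e')+e^\top\mathcal G(\Lambda+\eta I)e'=e\cdot e'.$$

Take expectations and insert (10). In the second identity, the last term of (10) contributes $O_\prec(1/D)$ by (7) and Cauchy–Schwarz. Replacing $\mathbb E[\theta_a\mathcal G]$ by $\bar\theta_a\bar G$ also costs $O_\prec(1/D)$. Indeed, $\theta_a-\bar\theta_a\prec D^{-1/2}$ and
$$\frac1D\sum_a|k_a\cdot e'|\,|e^\top(\mathcal G-\bar G)k_a|\le|(\mathcal G-\bar G)e|\prec D^{-1/2}.$$
The first identity is handled directly by (9). Uniformly in $t$, we obtain
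$$\bar\theta_a(d_a+ts_a^2+k_a^\top\bar Gk_a)=1+O_\prec(1/D),\qquad\bar G\,(\Lambda+\mathcal K(\bar\theta))=I+O_\prec(1/D),\tag{11}$$
where the second error is in operator norm.

We now solve (11) at $t=0$. Put $A=\Lambda+\mathcal K(\bar\theta)$. The symmetric matrix $A^{1/2}\bar GA^{1/2}$ is similar to $\bar GA$, so its eigenvalues are $1+O_\prec(1/D)$. Hence
$$c_a:=1/\bar\theta_a=(1+O_\prec(1/D))\,(d_a+k_a^\top A^{-1}k_a).$$

Suppose that $c=\max c_a\ge1$. Then $A\succeq\Lambda+(I-\Lambda)/c$, and convexity of $x\mapsto1/x$ gives $A^{-1}\preceq\Lambda+c(I-\Lambda)$. By (H1),
$$d_a+k_a^\top A^{-1}k_a\le c(1+\varepsilon)-(c-1)\delta .$$
Applying this at the maximizing index gives $c-1\prec\varepsilon$.

Suppose that $c=\min c_a\le1$. Then $A\preceq\Lambda+(I-\Lambda)/c$, so $A^{-1}\succeq c(I+(1-c)\Lambda)$. By (H1),
$$d_a+k_a^\top A^{-1}k_a\ge c\big(1-\varepsilon+(1-c)\delta\big).$$
Applying this at the minimizing index gives $1-c\prec\varepsilon$.

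Therefore, at $t=0$,
$$\bar\theta_a=1+O_\prec(\varepsilon),\qquad\bar G=I+O_\prec(\varepsilon).\tag{12}$$

### B.4 Linear Response

The first two $t$-derivatives of $\mathcal L^{-1}$ have norm $O_\prec(1)$. Since $\|\mathcal K(\omega)\|\le\max|\omega_a|$, the left sides of (11) have second derivatives $O_\prec(1)$. Taylor's formula on $[0,D^{-1/2}]$ then shows that their first derivatives at $0$ are $O_\prec(D^{-1/2})$.

Put $\bar\beta_a=-\bar\theta_a'(0)$ and $\bar X=\bar G'(0)$. Using (12), these derivative bounds become
$$\bar\beta_a=s_a^2+k_a^\top\bar Xk_a+O_\prec(\varepsilon),\qquad\bar X=\mathcal K(\bar\beta)+O_\prec(\varepsilon).$$
Subtract (H3). Since $k_a^\top\mathcal K(1)k_a\le1+\varepsilon-\delta$, we get $\max|\bar\beta_a-\beta_a|\prec\varepsilon$, and hence $\|\bar X-X\|\prec\varepsilon$.

Because $dG/dt=Y\operatorname{diag}(s_a^2)Y^\top$, this says that
$$\sum_as_a^2\,\mathbb E|Y_ae|^2=D\,e^\top Xe+O_\prec(\varepsilon D).\tag{13}$$
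From now on $t=0$.

### B.5 Mean and Second Moment of the Solution

We have $N=Y\zeta-GB$. The difficulty is that $\zeta$ is correlated with $Y$.

Let $\mathfrak d_a=D^{-1}u_a\cdot\nabla_{x_a}+\sigma_a\partial_{\xi_a}$. Then $\mathbb E[\zeta_aF]=\mathbb E[\mathfrak d_aF]$ and $\mathfrak d_a\zeta_c=s_a^2\,\mathbf 1_{a=c}$. Put $F_a=Y_ae$ and $n=\sum_a(\zeta_aF_a-\mathfrak d_aF_a)$. Integration by parts gives $\mathbb En=0$ and
$$\mathbb E|n|^2=\sum_as_a^2\,\mathbb E|F_a|^2+\sum_{a,c}\mathbb E[\mathfrak d_cF_a\cdot\mathfrak d_aF_c].\tag{14}$$

The joint law of the queries is invariant under a common rotation. Hence $\mathbb E[GJ_eJ_e^\top G]=I\otimes H$ for some $H\succeq0$. Taking traces shows that $\operatorname{tr}H\prec1$. For deterministic $Z$ it follows that
$$\mathbb E|J_e^\top GZ|^2=\operatorname{tr}(ZHZ^\top)\prec\|Z\|^2 .\tag{15}$$

Let $g_c=u_ck_c^\top$, so that $|g_c|^2\le2D$. By (8),
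$$\sum_a|\mathfrak d_cF_a|^2\prec D^{-2}\big(D|Y_ce|^2+|J_e^\top Gg_c|^2\big).$$
Sum over $c$, using (7) and $\sum_c|u_c|^2k_c^\top Hk_c\le D^2\operatorname{tr}H$. By Cauchy–Schwarz, the last sum in (14) is $O_\prec(1)$.

It remains to compare $Ne$ with $n$. By (8),
$$Ne-n=J_e^\top G\Big[\frac1D\sum_a\bar\theta_ag_a-B\Big]+J_e^\top G\,\frac1D\sum_a(\theta_a-\bar\theta_a)g_a-J_e^\top Y\omega,\qquad\omega_a=\frac{u_a^\top Y_ak_a}D .$$
We bound the mean square of each term.

1. The bracket is deterministic. By (H2) and (12), its operator norm is $O_\prec(\varepsilon\sqrt D)$. By (15), the first term contributes $O_\prec(\varepsilon^2D)$.
2. Applying (9) to each matrix entry bounds the second contribution by $O_\prec(D^{-3}\sum_a|g_a|^2)=O_\prec(1)$.
3. The vector $Y_ak_a$ is rotation invariant in law and has norm $O_\prec(1)$. Thus $\mathbb E\omega_a^2\prec|u_a|^2/D^3\le D^{-2}$, and the third contribution is $O_\prec(1)$.

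Hence $\mathbb E|Ne-n|^2\prec\varepsilon^2D$. Together with (13) and (14), this gives
$$|\mathbb ENe|\prec\varepsilon\sqrt D,\qquad\mathbb E|Ne|^2=D\,e^\top Xe+O_\prec(\varepsilon D).\tag{16}$$

### B.6 Concentration

Differentiating (6) in $x_c$ along $v$, and in $\xi_c$, gives
$$\partial N=Y_c\;v\cdot(u_c-Nk_c)+b_c\,G(vk_c^\top),\qquad\partial_{\xi_c}N=\sigma_cY_c .$$
Put $\Omega=1+\max_c|b_c|+\max_c|Nk_c|/\sqrt D$. By (7), the Jacobian of $N$ in the standard Gaussian variables has operator norm at most $C\|\mathcal L^{-1}\|\,\Omega$. We show that $\Omega\prec1$.

Suppose that $\Omega\prec\Omega_0$ for a deterministic $\Omega_0\ge1$. The Poincaré inequality and (16) give $|Nk_a|\prec\sqrt D+\Omega_0$.

Let $N^{(a)}$ solve the regularized system with sample $a$ deleted, and put $\varrho=\zeta_a-x_a^\top N^{(a)}k_a$. Extended by $b_a=0$, this solution satisfies every equation of the full system except the $a$-th, where the residual is $\varrho$. Therefore
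$$b_a=\theta_a\varrho,\qquad N-N^{(a)}=\varrho Y_a .$$
Given the other samples, $\varrho$ is centered Gaussian with variance $\sigma_a^2+|u_a-N^{(a)}k_a|^2/D$. So
$$|\varrho|\prec1+|Nk_a|/\sqrt D+|\varrho|/\sqrt D,$$
and the last term can be absorbed into the left side. We conclude that $\Omega\prec1+\Omega_0/\sqrt D$. Since $\Omega\prec D$ holds a priori, two iterations give $\Omega\prec1$.

By the Poincaré inequality, $v^\top Ne$ and $|Ne|$ therefore lie within $O_\prec(1)$ of their means. With (16), this proves Proposition B.1. ∎

## C Proof of Theorem 1

We prove a slightly stronger statement, which Appendix D needs. Suppose that $\pi_\mu>0$ and $E_\mu\ge0$ are given, and define $\Gamma,T,z,\bar W,\Xi$ from them by the formulas of Section 4.1. Assume only that
$$\pi_\mu q_\mu\lesssim z,\qquad\delta_\mu\gtrsim1,\qquad\pi_\mu E_\mu\lesssim s^2,\tag{17}$$
and that the scalar equations hold approximately:
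$$\pi_\mu(\vartheta+\langle\Gamma C_\mu\rangle)-1\prec D^{-1/2},\qquad\pi_\mu E_\mu-s_\mu^2-\pi_\mu\langle\Xi C_\mu\rangle\prec D^{-1/2}s^2 .\tag{18}$$
Here $s_\mu^2$ is as in the proof of Lemma A.1. By that lemma, the exact solution satisfies these conditions.

### C.1 Reduction to the Linear System

The matrix $W^*$ is characterized by the existence of numbers $r_a$ with
$$\vartheta r_a=y_a-x_a^\top Wh_a,\qquad\sum_ar_ax_ah_a^\top=D\bar\lambda W .$$
For $\vartheta=1$ these are the normal equations. For $\vartheta=0$ they describe the minimum-norm interpolator.

Let $w_a,\pi_a,E_a$ belong to the task of prompt $a$. The substitutions
$$k_a=\sqrt{\pi_a/D}\;\Gamma^{1/2}h_a,\quad u_a=\sqrt{\pi_a}\,(w_a-\bar Wh_a),\quad d_a=\vartheta\pi_a,\quad\sigma_a=\sigma\sqrt{\pi_a},\quad b_a=r_a/\sqrt{\pi_a},$$
$$N=\sqrt D\,(W-\bar W)\Gamma^{-1/2},\qquad\Lambda=\bar\lambda\Gamma,\qquad B=\sqrt D\,\bar\lambda\bar W\Gamma^{1/2}$$
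turn these equations into (6). Take $\beta_a=\pi_aE_a$ and $X=\Gamma^{-1/2}\Xi\Gamma^{-1/2}$. Then $0\preceq X\preceq(\max_\mu\pi_\mu E_\mu)I$.

### C.2 Verification of the Hypotheses

**Conditions on one prompt.** Condition on its task $\mu$. Apply Lemma A.2 with $F=\sqrt{\pi_\mu/D}\,H^{1/2}\Gamma^{1/2}$ and $m=Fw_\mu$, for $H=I,\Lambda$ and $X/s^2$. By (17) and (18), we may take $b^2\asymp1/D$. This gives
$$d_a+|k_a|^2=1+O_\prec(D^{-1/2}),\qquad d_a+k_a^\top\Lambda k_a=\delta_\mu+O_\prec(D^{-1/2}),$$
$$k_a^\top Xk_a=\pi_\mu\langle\Xi C_\mu\rangle+O_\prec(D^{-1/2}s^2).$$

Apply the lemma again with $F=-\sqrt{\pi_\mu}\,\bar W$ and $m=\sqrt{\pi_\mu}\,z\Gamma w_\mu$. Now $b^2\asymp z$, and we obtain $s_a^2=s_\mu^2+O_\prec(D^{-1/2}z)$. With (18), these are all the scalar conditions in (H1)–(H3). The lemma also shows that $|k_a|$ and $|u_a|/\sqrt{Dz}$ have bounded moments.

**Conditions on sums.** Note that $\|T\|\lesssim D\tau\sum p_\mu\pi_\mu\lesssim Lz$. Lemma A.2 gives
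$$\mathbb E\mathcal K(1)=I-\Lambda+O(1/L),\qquad\mathbb E\mathcal K(\beta)=X+O(s^2/L),$$
$$\mathbb E\sum u_au_a^\top=D^2\big[z^2\Gamma T\Gamma+\bar W\big((z-\bar\lambda)I+T/L\big)\bar W\big],$$
$$\mathbb E\,\frac1D\sum u_ak_a^\top=B-\frac{\sqrt D}L\,\bar WT\Gamma^{1/2}.$$
The third matrix has norm $O(D^2z)$. The correction to $B$ has norm at most $\sqrt{D\|T\|}/L\lesssim\sqrt z$.

We apply the matrix Bernstein inequality to these four sums, using $|k_a|^2\prec1$ and $|u_a|^2\prec Dz$ to bound the variances. Their deviations from the means are, in the same order,
$$O_\prec(D^{-1/2}),\qquad O_\prec(D^{-1/2}s^2),\qquad O_\prec(D^{3/2}z),\qquad O_\prec(\sqrt z).$$

Thus, for any small $\nu>0$ and any $A$, hypotheses (H1)–(H3) hold with probability at least $1-D^{-A}$, with $\varepsilon=D^{-1/2+\nu}$ and scale $D^\nu s$. We condition on the tasks and demonstrations and apply Proposition B.1.

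### C.3 Proof of the Three Claims

**(a)** We have $\Delta h=Ne$ for $e=\Gamma^{1/2}h/\sqrt D$. Moreover $s^2|e|^2=V(h)$ and $e^\top Xe=h^\top\Xi h/D$. Proposition B.1 gives both estimates.

**(b)** Let $n=\Delta h/\sqrt V$, let $n'$ be an independent copy, and put $\omega=h^\top\Xi h/(DV)\lesssim1$. By (a), we have $|n|^2/D=\omega+O_\prec(D^{-1/2})$. Applying (a) conditionally with $v=n'$ gives $n\cdot n'/D\prec D^{-1/2}$. Integrating over $x$, the left side of (b) equals
$$\mathbb Ee^{-t^2|n-n'|^2/(2D)}-2e^{-t^2\omega/2}\,\mathbb Ee^{-t^2|n|^2/(2D)}+e^{-t^2\omega}.$$
This is $O_\prec((1+t^2)D^{-1/2})$.

**(c)** Let $(f_j,\psi_j)$ be the eigenpairs of $\Gamma^{1/2}\Psi\Gamma^{1/2}$. Write $h=\sum_jc_jh_j$ with $h_j=\Gamma^{-1/2}f_j$. The coefficients $c_j$ are orthogonal under the test law, with second moments $\psi_j$. Hence
$$\mathcal E(W^*)=\mathcal E(\bar W)+\frac1D\sum_j\psi_j|\Delta h_j|^2-\frac2D\sum_jv_j^\top\Delta h_j,\qquad v_j=\mathbb E_{\rm test}[c_j(w-\bar Wh)].$$
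Bessel's inequality gives $(\sum|v_j|)^2\le D\,\mathcal E(\bar W)\sum\psi_j$. Also $V(h_j)=s^2/D$ and $\mathbb E_{\rm test}V(h)=s^2\sum\psi_j/D$.

Apply (a) to the $D$ pairs $(h_j,v_j)$. The quadratic term is $\langle\Xi\Psi\rangle+O_\prec(D^{-1/2}\,\mathbb E_{\rm test}V)$. The cross term is $O_\prec\big(D^{-1/2}\sqrt{\mathcal E(\bar W)\,\mathbb E_{\rm test}V}\big)$. ∎

## D Proofs for Gaussian Pools

### D.1 Proof of Corollary 2

Give every task the values $\pi$ and $E$ of the one-weight solution. The average of $C_\mu$ is exactly $S+qI$, so $\Gamma,z,\bar W,\Xi$ are those of that solution. We check (17) and (18).

Standard Gaussian concentration gives $\|S\|\lesssim1$ with probability at least $1-D^{-A}$. It also gives $|w_\mu|^2/D=\langle\Sigma\rangle+O_\prec(D^{-1/2})$, and hence $q_\mu=q(1+O_\prec(D^{-1/2}))$.

Let $\mathsf W$ be the $D\times M_0$ matrix of tasks. Multiplying it on the right by an independent Haar orthogonal matrix preserves its law and leaves $S$ unchanged. So, jointly with $S$, the task $w_\mu$ has the law of $\mathsf Wo$, where $o$ is an independent uniform unit vector. Concentration of quadratic forms on the sphere gives, for any matrix $F$ determined by $S$,
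$$\langle FS_\mu\rangle-\langle FS\rangle\prec\frac{\|\mathsf W^\top F\mathsf W\|_F}{DM_0}\le D^{-1/2}\|S^{1/2}FS^{1/2}\| .$$

We have $\pi S^{1/2}\Gamma S^{1/2}\preceq I/\tau$. Apply the last estimate to $F=\pi\Gamma$ and to
$$\pi\bar\lambda\Gamma^2\preceq\pi\Gamma,\qquad\pi z^2\Gamma^2\preceq z\,\pi\Gamma,\qquad\pi\Xi\preceq(\pi E)\,\pi\Gamma .$$
Together with the estimate on $q_\mu$, this yields (18). It also shows that $\delta_\mu$ is within $O_\prec(D^{-1/2})$ of the one-weight margin.

Lemma A.1 now gives (17). In particular, when $\tau>1$ the margin is at least $\pi\ge1-1/\tau$ for every $\alpha$. So Appendix C applies.

Formula (4) follows by substituting $\Gamma=(\tau\pi)^{-1}(S+q_*)^{-1}$ into (2) and (3).

For $\lambda=0$ and $\tau>1$, we have $q_*=q$ and $z\Gamma=q(S+q)^{-1}$. Hence
$$\mathbb E_{\rm test}V\lesssim(\sigma^2+q)\langle(S+q)^{-1}\Psi\rangle .$$
Since $\langle\bar W\rangle\ge\langle S\rangle/(\|S\|+q)\gtrsim1$, the right side is $O(\langle\Xi\Psi\rangle)$. This proves (5). ∎

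### D.2 Proof of Corollary 3

**(a)** Let $P_S$ project onto the range of $S$, which has dimension $mD$ almost surely. By the Marchenko–Pastur law, the limiting spectrum of $S$ has mass exactly $1-m$ at zero. Since $q\to0$, it follows that $\langle(\bar W-P_S)^2\rangle\to0$.

For $\sigma=0$, we have $\Xi=\langle\bar W\rangle(I-\bar W)/(\tau-1)$. The matrices $\Sigma_*$ have bounded norm with high probability, and $\langle\Sigma_*\rangle\to1$. Substituting into (5) gives the claim with $c=\lim\langle(I-P_S)\Sigma_*\rangle$. This limit is $0$, $1-m/\rho$ or $1-m$ for the three protocols.

**(b)** Here $\mathcal E(\bar W)\lesssim1$ and $\langle(S+q)^{-1}\rangle/\alpha\lesssim1$. So (5) gives
$$\mathcal E_{\rm IDG}=(1+o_{\mathbb P}(1))\Big[\frac{\sigma^2+O(q)}{\tau-1}\cdot\frac1r\operatorname{tr}\big(P(S+q)^{-1}\big)+O(1)\Big].$$
The nonzero eigenvalues of $S$ are those of $ZZ^\top/(\rho r)$.

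For fixed $\alpha$, the Marchenko–Pastur law shows that the normalized trace converges to
$$\frac\rho2\Big(\sqrt{1+4/(\rho q)}-1\Big)=\sqrt{\rho/q}+O(1),\qquad q=(1+\sigma^2)/\alpha .$$

Edelman (1988) proved that $\mathbb P(r\lambda_{\min}(ZZ^\top)\ge x)\to e^{-x/2-\sqrt x}$. So the smallest nonzero eigenvalue of $S$ is of order $D^{-2}$ in probability. If $L\gg D^3$, then $q=o(D^{-2})$, and the normalized trace is $(1+o_{\mathbb P}(1))\rho\|Z^{-1}\|_F^2$.

Since $\|Z^{-1}\|_F^2\ge1/\lambda_{\min}(ZZ^\top)$, Edelman's law shows that $\|Z^{-1}\|_F^2/r$ exceeds any given constant with probability bounded away from zero. Hence it cannot converge to a constant.

For tightness, let $e$ be an independent uniform unit vector. Then $|Z^{-1}e|^{-2}\sim\chi_1^2$. Given $Z$, the variable $|Z^{-1}e|^2$ has mean $\|Z^{-1}\|_F^2/r$, and its second moment is at most three times its squared mean. The Paley–Zygmund inequality gives $\mathbb P(\|Z^{-1}\|_F^2>2tr)\le12\,\mathbb P(\chi_1^2<1/t)$. ∎

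## E Proof of Theorem 4

Theorem 1 applies because $\alpha$ is fixed. By Lemma A.1, we have $\tau\sum p_\nu\pi_\nu=\tau-1$, and so $z\asymp1/\alpha$. We drop the index $\mu$ where no confusion can arise.

**(a)** Task $\mu$ contributes $\gamma\pi ww^\top/D$ to $T$. Let $\Gamma_0=(\Gamma^{-1}-\gamma\pi ww^\top/D)^{-1}$. Then $\Gamma_0o=o/z$, and therefore
$$\varpi:=z\,w^\top\Gamma_0w/D\ge(o\cdot w)^2/D\ge1/K .$$
Put $a=\gamma\pi\,w^\top\Gamma w/D$. The Sherman–Morrison formula gives
$$a=\frac{\gamma\pi\varpi}{z+\gamma\pi\varpi},\qquad o^\top\Gamma w=\frac{1-a}z\,(o\cdot w),\qquad o^\top\bar Ww=a\,(o\cdot w).$$

Multiplying (1) by $\gamma$ gives $\gamma\pi(1+q_\mu\langle\Gamma\rangle)+a=\gamma$. In particular $a<\min(1,\gamma)$. Eliminating $\gamma\pi$,
$$(\gamma-a)(1-a)=\frac{az\,(1+q_\mu\langle\Gamma\rangle)}\varpi\lesssim\frac1\alpha .\tag{19}$$
Thus $(\min(1,\gamma)-a)^2\lesssim1/\alpha$. Theorem 1(a), with $v=o$ and $h=w$, gives $o^\top\Delta w\prec1$. Dividing by $|o\cdot w|\gtrsim\sqrt D$ proves (a).

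**(b)** We have $E_\nu\ge\sigma^2$, and $\sum p_\nu\pi_\nu^2\ge(1-1/\tau)^2$ by Jensen's inequality. So (3) gives $\Xi\succeq c\,(\sigma^2/\alpha)\Gamma^2$ for a constant $c>0$. Since $\Psi\succeq ww^\top$,
$$\langle\Xi\Psi\rangle\gtrsim\frac{\sigma^2}\alpha\,\frac{(o^\top\Gamma w)^2}D\gtrsim\sigma^2\alpha(1-a)^2 .$$
Now use $1-a\ge(1-\gamma)_+$ and Theorem 1(c).

**(c)** Here $q=(1+\sigma^2)/\alpha$ for all tasks, and $z=(\tau-1)q$. Each $w_\nu$ is an eigenvector of $\Gamma$ with eigenvalue $(1-a_\nu)/z$. Because $|\gamma_\nu-1|\ge1/K$, equation (19) improves to $a_\nu=\min(1,\gamma_\nu)+O(q)$. Also $1-a_\nu^2/\gamma_\nu\gtrsim1$.

Put $b_\nu=\sigma^2+(1-a_\nu)^2+q\langle\bar W^2\rangle$ and $\bar E=\tau\sum p_\nu\pi_\nu^2E_\nu$. Using (1) and (3), we can compute $\langle\Xi\Gamma^{-1}\rangle$ in two ways:
$$\tau\sum p_\nu\pi_\nu(1-\pi_\nu)E_\nu=\langle\Xi\Gamma^{-1}\rangle=\tau\sum p_\nu\pi_\nu(E_\nu-b_\nu).$$
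Hence $\bar E=\tau\sum p_\nu\pi_\nu b_\nu$. Since $\tau\sum p_\nu\pi_\nu(1-a_\nu)^2=z^2\langle\Gamma T\Gamma\rangle\le z$, it follows that $\bar E=(\tau-1)\sigma^2+O(q)$.

Equation (3) now becomes
$$\Big(1-\frac{a_\nu^2}{\gamma_\nu}\Big)E_\nu=b_\nu+\frac{q\bar E(1-a_\nu)^2}{z^2}+q\langle\Xi\rangle,\qquad q\langle\Xi\rangle=\frac qD\sum_\nu\frac{a_\nu^2}{\gamma_\nu}E_\nu+q^2\bar E\langle\Gamma^2\rangle .$$
The first equation gives $E_\nu\lesssim1/q+q\langle\Xi\rangle$. Insert this into the second and use $M_0\le D$. For large $\alpha$ we obtain $q\langle\Xi\rangle\lesssim1$.

Returning to the first equation, we find $E_\nu=O(1)$ when $\gamma_\nu>1$. When $\gamma_\nu<1$, we have $a_\nu^2/\gamma_\nu=\gamma_\nu+O(q)$, and so
$$E_\nu=\frac{\sigma^2(1-\gamma_\nu)}{(\tau-1)q}+O(1).$$

Finally, take test prompts from task $\mu$ with $\tilde L=L$. Then $\mathcal E(\bar W)=O(1)$ and $\langle\Xi\Psi\rangle=E_\mu+O(1)$. Theorem 1(c) completes the proof. ∎
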